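# Instanton 2-torsion in Dehn surgeries: a sharp bound from the Alexander polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose the framed instanton homology of $r$-surgery on a nontrivial knot $K$ has no 2-torsion, with $r>0$. We prove that $r>4u(K)$, where $u(K)$ is an explicit function of the Alexander polynomial. This bound is optimal for every algebraic knot, and in particular for every positive torus knot. We also improve the best known bound in terms of the genus $g$ when $g\equiv2\pmod4$.

## 1. Introduction

Write $\mathbb F=\mathbb Z/2$. Call a rational slope $r>0$ *free* for a knot $K\subset S^3$ if $I^\sharp(S^3_r(K);\mathbb Z)$ has no 2-torsion. Negative slopes reduce to positive ones by taking mirrors.

### Previous results

Let $K$ have genus $g\ge1$ and a free slope $r$. Li and Ye [LY1, Theorem 1.4] proved that $K$ is an instanton L-space knot and that $r>2g-1$, with refinements for integral and half-integral $r$. Dimension formulas over $\mathbb F$ were then found by Li–Ye [LY2] and by Ghosh–Miller Eismeier [GM]. The latter authors showed that the free slopes are exactly those above a threshold $M(K)$ divisible by 4. This gives the best bound known to me:
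$$r>4\lceil g/2\rceil. \tag{1}$$
The integral refinement in [LY1] involves the amount of 2-torsion in $I^\sharp(S^3_1(K))$. By [GM] it amounts to $r\ge M(K)$, so it leaves open the problem of evaluating $M(K)$.

### New results

Let $\Delta_K$ be the symmetrized Alexander polynomial. Define the torsion coefficients $t_i=t_{-i}$, a function $\phi_K$ on $\mathbb Z$, and an integer $u(K)$ by
$$\sum_i t_iT^i=\frac{\Delta_K(T)-1}{T-2+T^{-1}},\qquad \phi_K(i)=|i|+2t_i,\qquad u(K)=\min_i\phi_K(i).$$
For Heegaard Floer L-space knots, $u(K)$ equals $-\Upsilon_K(1)$, where $\Upsilon$ is the invariant of Ozsváth–Stipsicz–Szabó. We do not use this fact.

**Theorem A.** *Let $K$ be a knot of genus $g\ge1$ with a free slope $r$. In addition to (1), the following hold.*

1. $r>4u(K)$.
2. *If $g\equiv2\pmod4$, then $r>2g+4$.*

**Theorem B.** *Let $K$ be the link of an irreducible plane curve singularity with multiplicity sequence $m_1,m_2,\dots$. A slope $r>0$ is free if and only if*
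$$r>4u(K)=4\sum_i\lfloor m_i^2/4\rfloor .$$
*Moreover, $\dim I^\sharp(S^3_{p/q}(K);\mathbb F)=4qu(K)+|p-4qu(K)|$ for all $p/q\neq4u(K)$ in lowest terms with $q\geq 1$.*

For example, the exact threshold for $T_{2,2g+1}$ is $4g$, asymptotically twice the bound (1). For $T_{n,n+1}$ it is $4\lfloor n^2/4\rfloor$. In general the threshold of an algebraic knot is $2g+2\sum\lfloor m_i/2\rfloor$, so among these knots (1) is optimal only for $T_{2,3}$ and $T_{3,4}$.

Suppose $S^3_{p/q}(K)$ is $SU(2)$-abelian, with $p/q>0$, and $\Delta_K(\zeta^2)\ne0$ for all $p$-th roots of unity $\zeta$. Then $p/q$ is free [LY1, proof of Corollary 1.8]. So Theorem A also gives new obstructions to $SU(2)$-abelian surgeries.

Along the way we prove that $\dim I^\sharp(Y,w;\mathbb F)$ is divisible by 8 for every admissible pair $(Y,w)$, which was left open in [GM]. The results of [GM] depend on forthcoming work. We do not use them, and Section 4 reproves the part we need.

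### Method

We show that the integral Floer homology of the zero-surgery satisfies a monic relation of degree $M(K)/4$. Over $\mathbb C$, Muñoz's relations and the Alexander polynomial constrain every such relation. A 2-adic computation then gives the bound when $u(K)$ is a power of 2, and cabling reduces the general case to this one.

The use of Muñoz's relations modulo powers of 2, together with the divisibility of $\alpha^2-\beta$ by 8, comes from Scaduto's work on definite lattices [S2]. Cabling was used for a different purpose in [LY1].

## 2. Quoted results on surgeries

**(Q1)** [LY1, Theorem 1.4], [BS, Theorem 1.15], [LY3]. Suppose a knot $K$ of genus $g\ge1$ has a free slope $r$. Then $r>2g-1$, and $\dim I^\sharp(S^3_{p/q}(K);\mathbb C)=p$ for all $p/q\ge2g-1$. The nonzero coefficients of $\Delta_K$ are $\pm1$ and alternate in sign, with leading term $T^g$.

It follows that $t_i\ge1$ for $|i|<g$ and $t_i=0$ otherwise. In particular $u(K)\le g$. The Euler characteristic of $I^\sharp$ is $|H_1|$ for rational homology spheres and is zero when $b_1>0$ [S1, Corollary 1.4]. Hence $p/q>0$ is free if and only if $\dim I^\sharp(S^3_{p/q}(K);\mathbb F)=p$.

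**(Q2)** [LY2]. For every knot there are integers $R$ and $M=M(K)$ such that
$$\dim I^\sharp(S^3_{p/q}(K);\mathbb F)=qR+|p-qM|$$
for coprime $p,q$ with $q\ge1$, except possibly when $p/q=M$ and $M$ is even. For the unknot, $M=0$.

**(Q3)** [LY1, equation (2.1) and Lemma 5.1]. Let $K_{p,q}$ be the cable with winding number $q\ge2$. If $p/q$ is free for $K$, then $pq$ is free for $K_{p,q}$.

**(Q4)** Floer's exact triangle [S1, Theorem 2.1, §§3 and 7]. Let $X_n:S^3\to S^3_n(K)$ be the trace cobordism. It carries two $SO(3)$-bundles, indexed by the value $\epsilon\in\mathbb Z/2$ of $w_2$ on the generator of $H_2$. Let $H(n,\epsilon)$ be the framed homology of $S^3_n(K)$ with the restricted bundle. That bundle is trivial unless $n$ is even and $\epsilon=1$. Over any field there is an exact triangle
$$I^\sharp(S^3)\xrightarrow{x(n,\epsilon)}H(n,\epsilon)\xrightarrow{f}H(n+1,\epsilon+1)\longrightarrow I^\sharp(S^3).$$
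Here $I^\sharp(S^3)$ is one-dimensional and $x(n,\epsilon)$ is induced by $(X_n,\epsilon)$. The composite of the first two cobordisms is $X_{n+1}\#\overline{\mathbb{CP}}{}^2$. Its bundle is $\epsilon+1$ on the first summand and is nontrivial on the second.

These maps are homogeneous for the relative $\mathbb Z/4$-gradings. By the index formula, changing the bundle on a cobordism by a closed oriented surface $S$ changes the degree by $2S\cdot S$ modulo 4. Let $d(n,\epsilon)$ be the degree in which $x(n,\epsilon)$ takes values. Then
$$f\text{ sends }d(n,\epsilon)\text{ to }d(n+1,\epsilon+1)+2,\qquad d(n,1)=d(n,0)+2\ \text{ for odd }n. \tag{2}$$

## 3. Admissible pairs

Let $(Y,w)$ be admissible, so there is a connected oriented surface $\Sigma\subset Y$ with $w\cdot\Sigma$ odd. Write $I(Y)$ for its relatively $\mathbb Z/8$-graded instanton homology. Over $\mathbb Q$ it carries the commuting operators
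$$\alpha=2\mu(\Sigma),\qquad\beta=-4\mu(\mathrm{pt}),\qquad e=(\alpha^2-\beta)/8 .$$
The product cobordism with its bundle changed by $\Sigma$ induces an integral involution $\tau$ of degree 4, which commutes with these operators.

We use the standard action of low-degree cohomology classes of the configuration space $\mathcal B$ on Floer homology, by evaluation on spaces of trajectories (see [D, §7.3]). It is additive, and cup products act as compositions, provided the moduli spaces involved have no bubbling. A bubble costs 8 dimensions here, and we only use classes of degree at most 4.

**Lemma 1** (compare [S2]). *The operators $\alpha,\beta,e$ are induced by integral cohomology classes. The class $a$ inducing $\alpha$ can be chosen to reduce modulo 2 to $w_2$ of the basepoint $SO(3)$-bundle.*

*Proof.* Twist the $U(2)$-bundle on $\Sigma$ to have degree 1, and couple it to a Dirac operator on $\Sigma$. The index is 1, so the central gauge transformation $-1$ acts by $-1$ on both the bundle and the determinant line of the index. The tensor product of the bundle with the dual of this line therefore descends to a bundle $\mathbb E$ on $\mathcal B\times\Sigma$. The index bundle of $\mathbb E$ has rank 1 and trivial determinant.

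We have $c_1(\mathbb E)=a+\omega$, where $a\in H^2(\mathcal B;\mathbb Z)$ and $\omega$ generates $H^2(\Sigma)$. The class $a$ reduces to $w_2$ of the basepoint bundle.

Put $P=p_1(\operatorname{ad}\mathbb E)$. By definition, $\alpha$ is induced by $a'=-\frac12P/[\Sigma]$ and $\beta$ by the integral class $b=P/[\mathrm{pt}]$. Since $\operatorname{ch}\mathbb E=\exp(c_1/2)(2+P/4+\cdots)$, the families index theorem gives
$$\operatorname{ch}(\operatorname{Ind})=\exp(a/2)\,(1-a'/2+b/8)\quad\text{in degrees}\le4 .$$
As $c_1(\operatorname{Ind})=0$, we get $a'=a$ rationally. Then $(a^2-b)/8=-\operatorname{ch}_2(\operatorname{Ind})=c_2(\operatorname{Ind})$, which is integral. ∎

**Proposition 2.** *Let $\kappa$ be the dimension of the cokernel of $\alpha$ on $I(Y;\mathbb F)$. Then $\kappa$ is even, and $I^\sharp(Y,w;\mathbb F)$ has dimension $\kappa$ in each of its four gradings.*

*Proof.* The involution $\tau$ identifies degrees $d$ and $d+4$ of the cokernel, so $\kappa$ is even.

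*Step 1: an exact triangle.* Let $U$ be an unknot in a ball disjoint from $\Sigma$ and $w$, and let $I(Y,U)$ be its singular instanton homology with bundle $w$. By excision [KM2, §5], $I^\sharp(Y,w)$ is the singular homology of $U$ together with an earring. The skein triangle [KM2, §6] at a crossing of the earring reads
$$I^\sharp(Y,w)\longrightarrow I(Y,U)\xrightarrow{\ \pm\sigma\ }I(Y,U)\longrightarrow I^\sharp(Y,w). \tag{3}$$
Here $\sigma$ is the action of the Euler class of the plane bundle $\mathbb K$ in the splitting $\mathbb R\oplus\mathbb K$ of the basepoint bundle at a point of $U$. This identification of the map is due to Xie [X, Proposition 3.2 and Lemma 3.3]. His proposition is local, and his lemma is stated for all admissible cobordisms.

Both $\sigma$ and $a$ reduce to $w_2$ of the basepoint bundle. Hence $\sigma=a+2h$ for an integral class $h$ of degree 2. In particular $\sigma$ acts as $\alpha$ over $\mathbb F$.

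*Step 2: the homology of the unknot.* Let $\iota:I(Y)\to I(Y,U)$ be induced by the standard disk. We claim that
$$(\iota,h\iota):I(Y)\oplus I(Y)\longrightarrow I(Y,U)$$
is an isomorphism, with any coefficients. This is the usual energy filtration argument; compare [KM2, §8].

Choose a holonomy perturbation on $Y$, supported outside the ball, with nondegenerate critical points. Use it also on $(Y,U)$ and on the disk cobordism. A critical point on $(Y,U)$ consists of a critical point $\rho$ on $Y$ and a traceless holonomy around the meridian of $U$. Since $\rho$ is irreducible, these choices form a 2-sphere $S_\rho$, which is Morse–Bott by Mayer–Vietoris. On $S_\rho$ the bundle $\mathbb K$ is the tangent bundle and $a$ vanishes. Thus $h[S_\rho]=\pm1$.

On the disk cobordism the perturbed energy is nonnegative. The zero-energy solutions starting at $\rho$ are again given by a choice of meridional holonomy. They form a regular moduli space, of index 2, which maps diffeomorphically to $S_\rho$.

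Now perturb slightly further, so that each $S_\rho$ contributes a top generator $\rho_+$ and a bottom generator $\rho_-$. Then $\iota\rho=\pm\rho_+$ and $h\iota\rho=\pm\rho_-$, up to terms whose energy exceeds a fixed positive constant. By monotonicity, the energy of a solution of given index is a difference of real numbers attached to its endpoints. Order the generators by these numbers. The chain map $(\iota,h\iota)$ is then triangular with diagonal entries $\pm1$, which proves the claim.

*Step 3: compatibility with $\alpha$.* The cobordism map $\iota$ commutes with $\alpha$. So does $h$, by the usual chain homotopy, whose construction involves moduli spaces of dimension at most 4. The only possible bubble in these spaces lies on $\mathbb R\times U$ and leaves a constant trajectory. A divisor for $a$ depends only on the connection near $\Sigma$, and can be chosen to miss all constant trajectories. So bubbling contributes no ends.

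By Steps 1–3, the kernel and cokernel of $\sigma$ on $I(Y,U;\mathbb F)$ each have dimension $2\kappa$. Their graded dimensions are invariant under a shift by 2. By (3), $I^\sharp(Y,w;\mathbb F)$ has dimension $4\kappa$ and the same shift invariance. Its Euler characteristic is zero, so its four graded pieces have equal dimension. ∎

## 4. The threshold

From now on $Y=S^3_0(K)$, the curve $w$ is a meridian, and $\Sigma$ is a capped-off Seifert surface of genus $g$.

**Proposition 3** (compare [GM]). *Let $K$ be nontrivial with a free slope. Then $R=M=2\kappa$. In particular $4\mid M$ and $M\ge4\lceil g/2\rceil$. A slope $r>0$ is free if and only if $r>M$.*

*Proof.* Taking $|p|$ large in (Q2) and using the Euler characteristic gives $R\ge|M|$. If $M$ is a free slope, then so is $M+1$, by (Q4). So there is a free slope $p/q\ne M$, and the equation $qR+|p-qM|=p$ forces $R=M$. By (Q2), a positive slope $r\ne M$ is then free exactly when $r>M$. By (Q1), $M\ge2g-1\ge1$.

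Over $\mathbb F$, the dimension at slope $\pm1$ is $2M\mp1$. By (Q4), $\dim H(0,1)$ differs by one from both numbers, so it equals $2M$. Proposition 2 now gives $M=2\kappa$, and shows that $H(0,1)$ has dimension $M/2$ in each degree.

It remains to show that $M$ is not free. Suppose it is. Use the triangles (Q4) for $n=0,\dots,M-1$, with $\epsilon_n\equiv n+1$ for $n\le M-2$ and $\epsilon_{M-1}=1$. Since $H(M-1,0)=H(M-1,1)$, they give a sequence of $M$ maps
$$H(0,1)\to H(1,0)\to\cdots\to H(M-1,0)\to H(M,0).$$
The dimension falls from $2M$ to $M$. So every map is surjective, with one-dimensional kernel in degree $d(n,\epsilon_n)$.

Pull these degrees back to $H(0,1)$. By (2), the kernels for $n=0,2,\dots,M-2$ and for $n=M-1$ all lie in the same degree. That degree of $H(0,1)$ therefore has dimension at least $M/2+1$, a contradiction. ∎

**Lemma 4.** *Suppose $K$ and $K'$ both have free slopes, and $K'$ is obtained from $K$ by a positive full twist along an unknot having linking number $\ell$ with $K$. Then*
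$$M(K')\le M(K)+4\lfloor\ell^2/4\rfloor .$$

*Proof.* We may assume $K'$ is nontrivial. Put $n=M(K)+2$. Both $n$ and $n+1$ are free for $K$, so $x_K(n,0)=0$ over $\mathbb F$ by (Q4).

Attaching a $(-1)$-framed handle along the twisting circle embeds $X_n(K)$ in $X_{n+\ell^2}(K')\#\overline{\mathbb{CP}}{}^2$. Blowing up with the trivial bundle does not change a cobordism map. Hence $x_{K'}(n+\ell^2,0)=0$. The same argument, applied to meridians of $K'$, gives $x_{K'}(j,0)=0$ for all $j\ge n+\ell^2$.

On the other hand, $x_{K'}(M(K'),0)\ne0$. Otherwise (Q4) and the freeness of $M(K')+1$ would make $M(K')$ free. So $M(K')-M(K)\le\ell^2+1$. The left side is divisible by 4 and $\ell^2\equiv0$ or $1\pmod4$, which gives the claim. ∎

## 5. A monic relation

Define polynomials in $\mathbb C[\alpha,\beta]$ by
$$b_j=\beta+8(-1)^j,\qquad\zeta_0=1,\quad\zeta_1=\alpha,\quad\zeta_{j+1}=\alpha\zeta_j+j^2b_j\zeta_{j-1}.$$
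Put $J_m=(\zeta_m,\zeta_{m+1})$, so that $J_{m+1}\subset J_m$. We need three facts about $I(Y;\mathbb C)$.

**(Q5)** For a suitable choice of the sign of $\tau$, the ideal $J_g$ annihilates $V=I(Y;\mathbb C)/(\tau-1)$.

These are Muñoz's relations for $S^1\times\Sigma$ [Mu], in the form given in [CS, §3]. They pass to $Y$ by splitting $[0,1]\times Y$ along the boundary of a neighbourhood of $\Sigma$, as in [KM1, §7]. Muñoz's third generator $\gamma$ acts as zero, because $H_1(\Sigma)\to H_1(Y)$ is zero.

**(Q6)** [L, Corollary 1.2]. The generalized eigenspace of $(\alpha,\beta)$ on $I(Y;\mathbb C)$ with eigenvalues $(4k,-8)$ has Euler characteristic $\pm t_k$.

**(Q7)** [S1, Theorem 1.3]. The dimension of $I^\sharp(Y,w;\mathbb C)$ equals that of the kernel of $\beta^2-64$ on $I(Y;\mathbb C)$.

Define points of the $(\alpha,\beta)$-plane by
$$p_k=(4k,-8)\ \text{ for odd }k,\qquad p_k=(4k\sqrt{-1},\,8)\ \text{ for even }k,$$
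and put $\varepsilon_k=\beta-\beta(p_k)$. The following description is essentially Muñoz's.

**Lemma 5.** *For $m\ge1$, the zero set of $J_m$ is $\{p_k:|k|<m\}$. In the local ring of $\mathbb C[\alpha,\beta]/J_m$ at $p_k$, the element $\varepsilon_k$ generates the maximal ideal, and $\varepsilon_k^{\lceil(m-|k|)/2\rceil}=0$.*

*Proof.* The recursion gives $b_jJ_{j-1}\subset J_j$. Hence $b_1\cdots b_m\in J_m$, and the zero set lies on the lines $\beta=\pm8$.

On the line $b_j=0$ we have
$$\zeta_{j+1}=\alpha\zeta_j,\qquad\zeta_{j+2}=\big(\alpha^2-16(-1)^j(j+1)^2\big)\zeta_j.$$
So for $j\in\{m-1,m\}$, the restriction of $J_m$ to this line is generated by $\zeta_j$. The roots of $\zeta_j$ are simple, and are exactly the points $p_k$ on this line with $|k|<m$. This proves the first two assertions.

Finally, $J_{|k|}$ is the unit ideal locally at $p_k$. So $b_{|k|+1}\cdots b_m$ vanishes in the local ring. Exactly $\lceil(m-|k|)/2\rceil$ of these factors equal $\varepsilon_k$, and the others are units. ∎

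Let $\mathbb Z_{(2)}$ be the ring of rationals with odd denominator. Call $F\in\mathbb C[\alpha,\beta]$ *monic of degree $n$* if it has the form
$$F=e^n+\sum_{j<n}c_j(\alpha^2)\,e^j,\qquad e=(\alpha^2-\beta)/8,$$
where the $c_j$ are polynomials over $\mathbb Z_{(2)}$.

**Proposition 6.** *Let $K$ be nontrivial with a free slope. There is a monic polynomial of degree $M(K)/4$ which lies in $J_{u(K)}$ and vanishes at $p_k$ for all $|k|<g$.*

*Proof. Step 1: the annihilator of $V$.* By (Q5) and Lemma 5, $V=\bigoplus_{|k|<g}V_k$, where $V_k$ is the generalized eigenspace at $p_k$. Identify $V$ with the $(+1)$-eigenspace of $\tau$.

Consider the automorphism of $I(Y;\mathbb C)$ that multiplies degree $d$ by $\exp(2\pi\sqrt{-1}\,d/8)$. It conjugates $(\alpha,\beta,\tau)$ to $(\pm\sqrt{-1}\,\alpha,-\beta,-\tau)$. So it exchanges the two eigenspaces of $\tau$, and its square exchanges $V_k$ and $V_{-k}$. It follows that the eigenspace in (Q6) has dimension $\dim V_k$. Hence
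$$\dim V_k\ge t_k\ge1\qquad(|k|<g).$$

The same symmetry and (Q7) give
$$2\sum_{|k|<g}\dim\ker(\varepsilon_k|V_k)=\dim I^\sharp(Y,w;\mathbb C)\le4g-2 .$$
The inequality follows by applying (Q4) $2g-1$ times, since the dimension at slope $2g-1$ is $2g-1$. There are $2g-1$ nonzero summands. So $\varepsilon_k$ acts on $V_k$ as a single Jordan block, of size at least $t_k$.

Suppose a polynomial annihilates $V$. By Lemma 5, its image in the local ring of $\mathbb C[\alpha,\beta]/J_g$ at $p_k$ is a multiple of $\varepsilon_k^{t_k}$. In particular it vanishes at $p_k$. By definition of $u=u(K)$, we have $t_k\ge\lceil(u-|k|)/2\rceil$, and $J_g\subset J_u$ because $u\le g$. So Lemma 5 shows that the polynomial lies in $J_u$.

*Step 2: an integral lattice.* Put
$$N=I(Y;\mathbb Z_{(2)})/\text{torsion},\qquad L=N/(\tau-1)N.$$
Then $L\otimes\mathbb C=V$. By Lemma 1, $\alpha$ and $e$ act on $L$ and commute.

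The $\mathbb F[\alpha]$-module $N/2N$ is a subquotient of $I(Y;\mathbb F)$. For finite-dimensional modules, the common dimension of the kernel and cokernel of $\alpha$ cannot increase on passing to a submodule or quotient. Hence $\dim N/(2,\alpha)N\le\kappa$. Since $\tau$ exchanges degrees $d$ and $d+4$, we get
$$\dim L/(2,\alpha)L\le\kappa/2=M/4 .$$

The eigenvalues of $\alpha$ lie in $4\mathbb Z[\sqrt{-1}]$, so $\alpha$ is nilpotent modulo 2. By Nakayama's lemma, $L$ is generated by $M/4$ elements over $\mathbb Z_{(2)}[\alpha]$. By the Cayley–Hamilton theorem, $L$ is annihilated by a polynomial in $e$ of degree $M/4$, with leading coefficient 1 and all coefficients in $\mathbb Z_{(2)}[\alpha]$.

Step 1 applies to this polynomial. Both $J_u$ and the set of points $p_k$ are invariant under $\alpha\mapsto-\alpha$. So the part of the polynomial that is even in $\alpha$ has the required properties. ∎

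## 6. A 2-adic obstruction

**Lemma 7.** *If $m$ is a power of 2, then $J_m$ contains no monic polynomial of degree less than $m$.*

*Proof.* Put $n=m-1$. After multiplying by a power of $e$, it suffices to exclude a monic $F\in J_m$ of degree $n$. We construct a linear functional that must vanish on $F$, and then show that it does not.

*Step 1: a model for the recursion.* Work in $\mathbb C[z^{\pm1},\eta]$ and write $x=z^2+z^{-2}$. Let $\alpha$ act as the derivation $D$ given by
$$Dz=\eta z,\qquad D\eta=4(z^2-z^{-2}),$$
and let $\beta$ act as multiplication by $\eta^2-4x$. These commute, since $D(\eta^2-4x)=0$. (They are the flow and the energy of a pendulum.)

Put $y_j=z-(-1)^jz^{-1}$. Then
$$Dy_j=\eta y_{j+1},\qquad D\eta=4y_jy_{j+1},\qquad b_j=\eta^2-4y_j^2 .$$
These identities and $y_{j-1}=y_{j+1}$ give
$$D(\eta^jy_j)+jb_j\eta^{j-1}y_{j-1}=(j+1)\eta^{j+1}y_{j+1}.$$
By induction, $\zeta_j\cdot y_0=j!\,\eta^jy_j$. The ideal $\mathfrak m=(\eta,z^2-z^{-2})$ is preserved by $D$, and hence so are its powers. Therefore
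$$J_m\cdot y_0\subset\mathfrak m^m. \tag{4}$$

*Step 2: the action of $e$.* Direct differentiation gives
$$D^2z^k=k^2\beta z^k+4k(k+1)z^{k+2}+4k(k-1)z^{k-2}.$$
Put $v_j=j!\,(z^{2j+1}-z^{-2j-1})$ for $j\ge0$, so that $v_0=y_0$, and put $v_{-1}=0$. Then
$$e\,v_j=(2j+1)v_{j+1}+\tbinom{j+1}2\beta v_j+(2j+1)j^2v_{j-1}.$$
So $\Lambda=\sum_j\mathbb Z_{(2)}[\beta]v_j$ is preserved by $e$ and $\beta$. Let $\Lambda'=\sum_{j<n}\mathbb Z_{(2)}[\beta]v_j$. Substituting $\alpha^2=\beta+8e$ in $F$, we obtain
$$Fv_0\in(2n-1)!!\,v_n+\Lambda'+8\Lambda . \tag{5}$$

*Step 3: the functional.* For $v\in\Lambda$, the quotient $\bar v=(v|_{\eta=0})/y_0$ is a polynomial in $x$. Explicitly,
$$\overline{\beta^iv_j}=(-4x)^i\,j!\,W_j(x),$$
where $W_j\in\mathbb Z[x]$ has degree $j$ and leading coefficient 1. Let $\lambda(v)$ be the coefficient of $x^n$ in the remainder of $\bar v$ modulo the degree-$m$ polynomial
$$Q=(x-2)^{\lfloor m/2\rfloor}(x+2)^{\lceil m/2\rceil}.$$

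By (4), $(Fv_0)|_{\eta=0}$ vanishes to order at least $m$ at $z=1$ and at $z=\sqrt{-1}$. At $z=1$, the function $y_0$ has a simple zero and $x-2$ has a double zero. At $z=\sqrt{-1}$, the function $y_0$ is nonzero and $x+2$ has a double zero. Hence $Q$ divides $\overline{Fv_0}$, and
$$\lambda(Fv_0)=0 .$$

*Step 4: valuations.* We have $\lambda(v_n)=n!$, and $\lambda(\beta^iv_j)\in4^ij!\,\mathbb Z$ for all $i,j$. Also $\lambda(\beta^iv_j)=0$ if $i+j<n$. So for $j<n$, the integer $\lambda(\beta^iv_j)$ is always divisible by $4^{n-j}j!$.

Let $s(\cdot)$ denote the binary digit sum. Since $n+1$ is a power of 2, we have $s(j)\le s(n)$ for $j<n$. Legendre's formula gives
$$\operatorname{ord}_2(n!/j!)=n-j-s(n)+s(j)<2(n-j).$$
Hence $\lambda(\Lambda')\subset2\,n!\,\mathbb Z_{(2)}$ and $\lambda(\Lambda)\subset n!\,\mathbb Z_{(2)}$. By (5), $\lambda(Fv_0)/n!$ is a unit of $\mathbb Z_{(2)}$. This contradicts Step 3. ∎

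Proposition 6 and Lemma 7 give the following.

**Corollary 8.** *If $K$ has a free slope and $u(K)\ge2^c$ for an integer $c\ge0$, then $M(K)\ge4\cdot2^c$.*

## 7. Proof of Theorem A

**Lemma 9.** *Let $K$ be nontrivial with a free slope, and let $p>3M(K)$ be prime to 3. Then $K_{p,3}$ has a free slope, and*
$$M(K_{p,3})\le M(K)+4\lfloor2p/3\rfloor,\qquad u(K_{p,3})\ge u(K)+\lfloor2p/3\rfloor .$$

*Proof.* Write $M=M(K)$. By (Q3), $3p$ is free for $K_{p,3}$. So $M(K_{p,3})$ is a multiple of 4 smaller than $3p$. For $p=3M+1$ this gives $M(K_{p,3})\le9M$, and for $p=3M+2$ it gives $M(K_{p,3})\le9M+4$. These are the claimed bounds for those two values of $p$.

Replacing $p$ by $p+3$ is a positive full twist on three parallel strands. By Lemma 4 it raises the threshold by at most 8. The first inequality follows by induction.

For the second, let $i_-,i_0,i_+$ be the integers nearest to $(i-p)/3$, $i/3$ and $(i+p)/3$. We claim that
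$$\phi_{K_{p,3}}(i)=\phi_K(i_-)+\phi_K(i_0)+\phi_K(i_+). \tag{6}$$
For any knot, the two-sided series $\Phi_K(T)=\sum_i\phi_K(i)T^i$ satisfies
$$(T-2+T^{-1})\Phi_K(T)=2\Delta_K(T). \tag{7}$$
The series of the right side of (6) is
$$(T^p+1+T^{-p})(T+1+T^{-1})\Phi_K(T^3)=\Delta_{T_{p,3}}(T)\,(T+1+T^{-1})^2\,\Phi_K(T^3).$$
Multiplying it by $T-2+T^{-1}$ gives $2\Delta_{T_{p,3}}(T)\Delta_K(T^3)=2\Delta_{K_{p,3}}(T)$. So the two sides of (6) have the same second differences. Both equal $i$ for large $i$, because the three rounding errors cancel. This proves (6).

By (Q1), $\phi_K(j)\ge|j|$ for all $j$. So the right side of (6) is at least $u(K)+i_+-i_-$, and $i_+-i_-\ge\lfloor2p/3\rfloor$. ∎

*Proof of Theorem A.* By Proposition 3, $r>M(K)\ge4\lceil g/2\rceil$. It remains to bound $M(K)$.

(1) As $p$ runs over the large integers prime to 3, the number $\lfloor2p/3\rfloor$ takes every large integer value. Choose $p>3M(K)$ with $u(K)+\lfloor2p/3\rfloor=2^c$ for some $c$. Lemma 9, and Corollary 8 applied to $K_{p,3}$, give
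$$M(K)+4\lfloor2p/3\rfloor\ \ge\ M(K_{p,3})\ \ge\ 4\cdot2^c\ =\ 4u(K)+4\lfloor2p/3\rfloor .$$
Hence $M(K)\ge4u(K)$.

(2) Since $4\mid M(K)$, it suffices to show that $M(K)=2g$ forces $4\mid g$. Suppose $M(K)=2g$ and put $n=g/2$. Write the polynomial of Proposition 6 as $G(\alpha^2,e)$, where $G$ has coefficients in $\mathbb Z_{(2)}$. Then $G(0,T)$ has degree $n$ and leading coefficient 1.

For odd $k$, at $p_k$ we have $e=2k^2+1$ and $\alpha^2=8e-8$. So $G(8T-8,T)$ has the $n$ distinct roots $2k^2+1$, for $k=1,3,\dots,g-1$. Each is congruent to 3 modulo 8. Thus $(T-3)^n$ divides $G(0,T)$ modulo 8, and comparing degrees gives
$$G(0,T)\equiv(T-3)^n\pmod 8.$$

Similarly, $G(8T+8,T)$ has the $n$ distinct roots $-2k^2-1$, for $k=0,2,\dots,g-2$. Each is congruent to $-1$ modulo 8, so
$$G(0,T)\equiv(T+1)^n\pmod8 .$$
Comparing coefficients of $T^{n-1}$ gives $4n\equiv0\pmod8$. So $4\mid g$. ∎

## 8. Proof of Theorem B

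We use standard facts on plane branches, for which see [W].

*Existence of a free slope.* The knot $K$ is obtained from the unknot by successive $(p_i,q_i)$-cablings, with $p_1>0$ and $p_{i+1}/q_{i+1}>p_iq_i$. By induction, using (Q3) and Proposition 3, the slope $p_iq_i$ is free for the $i$-th knot. So every algebraic knot has a free slope.

Let $m$ be the multiplicity of the singularity, and let $K'$ be the link of its strict transform under one blow-up. The genera satisfy $g=g'+m(m-1)/2$.

*Upper bound for $M$.* In suitable coordinates $K$ is a closed $m$-braid, and the substitution $(x,y)\mapsto(x,y/x)$ removes one positive full twist from it. By Lemma 4,
$$M(K)\le M(K')+4\lfloor m^2/4\rfloor . \tag{8}$$

*Lower bound for $u$.* Let $S$ and $S'$ be the semigroups of the two branches. Put $H(x)=\#\{s\in S:s<x\}$, and define $H'$ likewise. The classical identity $T^g\Delta_K(T)=(1-T)\sum_{s\in S}T^s$ gives
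$$\phi_K(g-x)=g-x+2H(x).$$
Indeed, by (7) both sides have the same second differences, and they agree for $x\le0$.

Let $s_0<\dots<s_{m-1}$ be the least elements of $S$ in the residue classes modulo $m$. By Apéry's theorem [A], the least elements of $S'$ in these classes are $s_i'=s_i-im$, and they are again in increasing order.

Given $x$, let $j$ be the number of indices with $s_i<x$, and put $x'=x-jm$. Then $s'_i\ge x'$ for $i\ge j$, and $s'_i<x'+m$ for $i<j$. Therefore
$$H(x)=\sum_{i<j}\Big\lceil\frac{x-s_i}m\Big\rceil=\sum_{i<j}\Big(\Big\lceil\frac{x'-s'_i}m\Big\rceil+j-i\Big)=H'(x')+\frac{j(j+1)}2 .$$
It follows that
$$\phi_K(g-x)=\phi_{K'}(g'-x')+\frac{m(m-1)}2-j(m-1-j)\ \ge\ u(K')+\lfloor m^2/4\rfloor . \tag{9}$$

*Conclusion.* Iterate (8) and (9) down to the unknot, where $M=u=0$. This gives
$$M(K)\le4\sum_i\lfloor m_i^2/4\rfloor\le4u(K).$$
Section 7 proved $4u(K)\le M(K)$, so all three numbers are equal. Theorem B now follows from Proposition 3 and (Q2). ∎

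## 9. Remarks

The bound $4u(K)$ can also be attained by hyperbolic knots. The pretzel knot $P(-2,3,7)$ has $(t_0,\dots,t_4)=(2,2,1,1,1)$, so $u=4$. Its 18-surgery is a lens space, so $16\le M<18$. Its free slopes are therefore exactly $r>16$, whereas (1) gives only $r>12$.

When $g\not\equiv2\pmod4$, our improvement depends on the Alexander polynomial and not on the genus alone. I do not know whether $M(K)=4u(K)$ for every knot with a free slope.
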